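\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathbb H}
\newcommand{\Leaf}{\mathsf{leaf}}
\newcommand{\Last}{\mathsf{last}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Stability and interlacing for weighted\\ multiset Eulerian--Narayana polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang and Zhao proved that the leaf enumerator of weakly increasing trees
on a multiset has only simple real zeros. We strengthen their theorem in
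three ways. First, the enumerator with two variables for each label is
stable, even when the labels are only partially ordered. Second, we weight
the leftmost path by $\alpha\ge0$ and the root degree by $\beta\ge0$, and
show that real-rootedness holds for all totally ordered multisets exactly
when $\alpha,\beta\le1$. Third, adding any one element to a totally ordered
multiset gives strictly interlacing zeros. We also prove the conjecture of
Lin and Ma on multiset Schett polynomials when only the smallest label is
repeated, a case that includes plane trees and increasing trees. For every
multiset, the three marginals of the reduced Schett polynomial are shown to
be real-rooted.
\end{abstract}

\section{Introduction}

The weakly increasing trees of Lin, Ma, Ma, and Zhou~\cite{LMMZ21} include
both increasing trees and plane trees. Counting them by leaves gives the
Eulerian polynomials in the first case and the Narayana polynomials in the
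second.

Let $M$ be a multiset of $N$ labels. Unless we say otherwise, the labels
are totally ordered, and $M=\{1^{p_1},\ldots,m^{p_m}\}$ with $p_i\ge1$.
The set $\T_M$ consists of the plane trees whose root has label $0$ and
whose other nodes are labeled by the elements of $M$, so that labels
weakly increase from parent to child and from each child to its next
sibling. The same definition applies to partially ordered labels, with $0$
below all of them. For $N\ge1$, put
\[
A_M(t)=\sum_{T\in\T_M}t^{\Leaf(T)},\qquad P_M(t)=A_M(t)/t,
\]
where $\Leaf(T)$ is the number of leaves. Confirming a conjecture
in~\cite{LMMZ21}, Zhang and Zhao~\cite[Theorem~1.1]{ZZ26} proved that
\emph{$P_M(t)$ has $N-1$ simple negative zeros}.

Our first result keeps track of the labels and removes the assumption of a
total order. Let $\HH$ be the open upper half-plane. A polynomial is
\emph{stable} if it does not vanish when all its variables lie in $\HH$.
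By convention, the zero polynomial is both stable and real-rooted. Let
$\Leaf_i(T)$ count the leaves labeled $i$, and let $\Last_i(T)$ count the
nodes labeled $i$ that are the last child of their parent. Define
\[
F_M(\bx,\by)=\sum_{T\in\T_M}\prod_i x_i^{\Leaf_i(T)}y_i^{\Last_i(T)}.
\]

\begin{theorem}\label{thm:stable}
For every finite multiset $M$ of partially ordered labels, $F_M(\bx,\by)$
is stable. In particular, $A_M(t)$ is real-rooted, and so is the
enumerator of $\T_M$ by the number of leaves with labels in any prescribed
set.
\end{theorem}

The proof is a multivariate form of the deletion and Lagrange inversion
argument in~\cite[Section~2]{ZZ26}. For $M=\{1,\ldots,m\}$, the theorem
reduces to the stability of the multivariate Eulerian polynomial; see
Br\"and\'en, Haglund, Visontai, and Wagner~\cite{BHVW11} and Haglund and
Visontai~\cite[Theorem~3.2]{HV12}. Yang and Zhang~\cite{YZ24} obtained a
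different stable refinement of the Narayana polynomials from plane trees
with distinct labels.

We next allow nonuniform weights. Let $\mathsf{lp}(T)$ be the number of
edges from the root to the leftmost leaf, and let $\mathsf{rd}(T)$ be the
number of children of the root. Define $\Leaf_i^*(T)$ like $\Leaf_i(T)$
but without the leftmost leaf, and $\Last_i^*(T)$ like $\Last_i(T)$ but
without the last child of the root. For $N\ge1$ and with $0^0=1$, set
\begin{align*}
G_M(\bx,\by;\alpha,\beta)
&=\sum_{T\in\T_M}\alpha^{\mathsf{lp}(T)-1}\beta^{\mathsf{rd}(T)-1}
\prod_i x_i^{\Leaf_i^*(T)}y_i^{\Last_i^*(T)},\\
P_M(t;\alpha,\beta)
&=\sum_{T\in\T_M}\alpha^{\mathsf{lp}(T)-1}\beta^{\mathsf{rd}(T)-1}
t^{\Leaf(T)-1}.
\end{align*}
Then $P_M(t;1,1)=P_M(t)$. For distinct labels these are the generalized
Eulerian polynomials of Carlitz and Scoville~\cite{CS74}, and stability
holds for all nonnegative weights; see Br\"and\'en, Leander, and
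Visontai~\cite[Section~5]{BLV16}. Repeated labels restrict the weights,
and we determine the exact range.

\begin{theorem}\label{thm:weights}
For real $\alpha,\beta\ge0$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\alpha\le1$ and $\beta\le1$.
\item[(ii)] $G_M(\bx,\by;\alpha,\beta)$ is stable for every nonempty $M$.
\item[(iii)] $P_M(t;\alpha,\beta)$ is real-rooted for every nonempty $M$.
\item[(iv)] $P_M(t;\alpha,\beta)$ is real-rooted for every $M$ with one or
two distinct labels.
\end{enumerate}
\end{theorem}

Thus the unweighted case is a corner of the admissible square. The weights
introduce poles into the insertion formula, so repeated use of Rolle's
theorem no longer suffices. We handle the poles by locating the zeros of
certain sums of Laguerre polynomials.

Our third result strengthens the simplicity of the zeros. It is the
analogue for trees of Simion's multi-indexed Sturm sequence~\cite{Simion84}.

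\begin{theorem}\label{thm:interlace}
Let $M'$ be obtained from a nonempty multiset $M$ by adding one element,
which may be a copy of any label or a new label at any position in the
order. Then the zeros $\rho_i$ of $P_M(t)$ and $\rho_i'$ of $P_{M'}(t)$
satisfy
\[
\rho_1'<\rho_1<\rho_2'<\cdots<\rho_{N-1}<\rho_N'<0.
\]
\end{theorem}

The case of a new largest label is contained in~\cite[Section~2.4]{ZZ26}.
We obtain the general case from the first-order factorization and the
pencil argument of that paper.

Finally, we consider the parity statistics raised at the end
of~\cite{ZZ26}. The degree of a node is its number of children, and the
root has level $0$. Let $\mathsf{odd}(T)$ be the number of nodes of odd
degree. Among the nodes of even degree, let $\mathsf{ee}(T)$ lie at even
levels and $\mathsf{oe}(T)$ at odd levels. The reduced multiset Schett
polynomial is
\[
\widehat S_M(x,y,z)=\sum_{T\in\T_M}
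x^{\lfloor\mathsf{ee}(T)/2\rfloor}y^{\lfloor\mathsf{oe}(T)/2\rfloor}
z^{\lfloor\mathsf{odd}(T)/2\rfloor}.
\]
Lin and Ma~\cite[Conjecture~5.1]{LinMa25} conjectured that each slice
$\widehat S_{M,i}(t)=[x^i]\widehat S_M(x,t,1)$ is real-rooted. They checked
this for plane trees and increasing trees with fewer than eleven nodes.
Deb~\cite{Deb26} recently proved real-rootedness for a family of
two-variable analogues of the Schett polynomials.

\begin{theorem}\label{thm:schett}
\leavevmode
\begin{enumerate}
\item[(i)] If $M=\{1^r,2,3,\ldots,m\}$ with $r,m\ge1$, then
$\widehat S_M(x,y,z)$ is stable. Hence all its slices
$\widehat S_{M,i}(t)$ are real-rooted.
\item[(ii)] For every $M$, the polynomials $\widehat S_M(t,1,1)$,
$\widehat S_M(1,t,1)$, and $\widehat S_M(1,1,t)$ are real-rooted.
\end{enumerate}
\end{theorem}

Part (i) proves the conjecture for plane trees and increasing trees of all
sizes. We do not prove it for arbitrary multiplicities.

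Section~\ref{sec:slots} contains the insertion formula and the proof of
Theorem~\ref{thm:stable}. Section~\ref{sec:weights} determines the
admissible weights, and Section~\ref{sec:interlace} establishes
interlacing. Section~\ref{sec:schett} treats the Schett polynomials.
Section~\ref{sec:remarks} shows why our induction does not reach the full
conjecture of Lin and Ma.

\section{Slot decomposition and stability}\label{sec:slots}

In this section, we prove Theorem~\ref{thm:stable}. After collecting the
tools used throughout the paper, we express the insertion of a maximal
label as a translation of the variables.

\subsection{Preliminaries}

Stability is preserved by products, partial derivatives, identification of
variables, real specialization, and limits of bounded
degree~\cite[Section~2]{Wagner11}. It is also preserved when a new variable
$w$ is added to some of the variables. Differentiating in $w$ and setting
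$w=0$ shows that any sum of partial derivatives preserves stability.
Likewise, the coefficient of any power of one variable in a stable
polynomial is stable. A real univariate polynomial is stable exactly when
it is real-rooted. If $f\ne0$ is stable, then factoring it in one variable
gives
\begin{equation}\label{eq:logder}
\Im\,(\partial_if/f)\le0\quad\text{on }\HH^n.
\end{equation}

We use two forms of Lagrange inversion~\cite[Appendix~A.6]{FS09}. If
$W=u\Phi(W)$ with $\Phi(0)\ne0$, then for $r\ge1$,
\begin{equation}\label{eq:lagrange}
[u^r]H(W)=\frac1r[w^{r-1}]\Phi(w)^rH'(w)
=[w^r]\Phi(w)^r\left(1-\frac{w\Phi'(w)}{\Phi(w)}\right)H(w).
\end{equation}

\subsection{The insertion formula}

Here the labels may be partially ordered. We use the standard encoding of
plane trees by binary trees. Each node has a \emph{left slot}, occupied by
its first child if there is one. Each nonroot node also has a \emph{right
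slot}, occupied by its next sibling if there is one. By transitivity, a
labeling is weakly increasing exactly when the occupant of every slot has
a label at least that of its owner. Empty left slots belong to leaves, and
empty right slots belong to last children. Thus $F_M$ gives the weight
$x_i$ or $y_i$ to each empty left or right slot of a node labeled $i$, and
$F_\varnothing=x_0$.

Let $a\notin M$ be a maximal label of $M^{(r)}=M\uplus\{a^r\}$. The
generating function $B$ of nonempty binary trees of $a$-nodes, with $u$
marking nodes, satisfies
\begin{equation}\label{eq:B}
B=u(x_a+B)(y_a+B).
\end{equation}

\begin{proposition}\label{prop:insertion}
Let $D_a=\sum_{i\le a}(\partial_{x_i}+\partial_{y_i})$, where $i=0$ is
included. For $r\ge1$,
\begin{equation}\label{eq:insertion}
F_{M^{(r)}}=\frac1{r!}D_a^{r-1}\bigl((x_ay_a)^rD_aF_M\bigr).
\end{equation}
\end{proposition}

\begin{proof}
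Since $a$ is maximal, a slot of an $a$-node can hold only another
$a$-node. A tree in $\T_{M^{(r)}}$ therefore arises in exactly one way
from a tree in $\T_M$ by placing binary trees of $a$-nodes in some of the
empty slots whose owners have labels below $a$. Let $H(w)$ be obtained
from $F_M$ by adding $w$ to $x_i$ and $y_i$ for all $i<a$. Then
$F_{M^{(r)}}=[u^r]H(B)$, and~\eqref{eq:lagrange} gives
\[
F_{M^{(r)}}=\frac1r[w^{r-1}](x_a+w)^r(y_a+w)^rH'(w).
\]
The polynomial in $w$ on the right is the translate of
$(x_ay_a)^rD_aF_M$ by $w$ in all variables with index $i\le a$. Taylor's
formula now gives~\eqref{eq:insertion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
The polynomial $F_\varnothing=x_0$ is stable, and each operation
in~\eqref{eq:insertion} preserves stability. Induction on the number of
distinct labels proves that $F_M$ is stable. For the last assertion, set
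$x_i=t$ for the prescribed labels and set all other variables equal to $1$.
\end{proof}

\begin{example}
Formula~\eqref{eq:insertion} gives $F_{\{1^2\}}=x_1y_1(x_1+y_1)$ and
$F_{\{1^2,2\}}=x_2y_2(x_1^2+4x_1y_1+y_1^2)$. If $2$ and $3$ are
incomparable labels above $1$, then $A_{\{1,2^2,3^2\}}(t)=2t^2(1+t)^2$.
So the zeros need not be simple for a partial order.
\end{example}

\section{The admissible weights}\label{sec:weights}

In this section, we prove Theorem~\ref{thm:weights}. We first find the
weighted insertion formula and study its rational factors through Laguerre
polynomials. We then prove stability inside the unit square and construct
nonreal zeros outside it.

\subsection{Weighted insertion}

Write $x=x_a$ and $y=y_a$, and put
\[
R_\alpha(w)=\frac{1+w}{1+(1-\alpha)w}.
\]
Two empty slots carry no variable in $G_M$: the left slot of the leftmost
leaf and the right slot of the last child of the root. Suppose a binary
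tree with $j$ nodes on its left branch is placed in the first of these.
Then $\mathsf{lp}$ increases by $j$, and each of the $j$ nodes, together
with its right slot, contributes $\alpha u(y+B)$. The second slot is
symmetric. By~\eqref{eq:B}, the two slots contribute
\begin{equation}\label{eq:special}
\frac1{1-\alpha u(y+B)}=R_\alpha(B/x),\qquad
\frac1{1-\beta u(x+B)}=R_\beta(B/y).
\end{equation}
Let $g(w)$ be obtained from $G_M$ by adding $w$ to every $x_i$ and $y_i$.
For nonempty $M$ we get
\begin{equation}\label{eq:weighted}
G_{M^{(r)}}=[u^r]\,g(B)R_\alpha(B/x)R_\beta(B/y).
\end{equation}
We have $G_{\{1\}}=1$. Decomposing at the first child of the root shows
that $G_{\{1^{r+1}\}}$ is the right side of~\eqref{eq:weighted} with $g=1$
and $a=1$.

\subsection{Sums of Laguerre polynomials}

Define $\ell_k(\lambda)$ and $\phi_r(\lambda)$ by
\[
\sum_{k\ge0}\ell_k(\lambda)u^k=e^{\lambda u/(1-u)},\qquad
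\phi_r(\lambda)=[u^r]\frac{e^{\lambda u/(1-u)}}{1-\alpha u}
=\sum_{k=0}^r\alpha^{r-k}\ell_k(\lambda).
\]
Differentiating the first series gives
\begin{equation}\label{eq:laguerre}
(k+1)\ell_{k+1}=(\lambda+2k)\ell_k-(k-1)\ell_{k-1}.
\end{equation}
For $k\ge1$ we have $\ell_k(\lambda)=(\lambda/k)L^{(1)}_{k-1}(-\lambda)$,
where $L^{(1)}_{k-1}$ is a Laguerre polynomial. Hence $\ell_k$ has positive
leading coefficient, a simple zero at $0$, and $k-1$ simple negative zeros.
The negative zeros of $\ell_k$ and $\ell_{k+1}$ strictly
interlace~\cite[Section~3.3]{Szego75}.

\begin{lemma}\label{lem:laguerre}
Let $r\ge1$ and $0<\alpha<1$. Then $\phi_r(\lambda)$ has $r$ simple
negative zeros, and $\partial_\alpha\phi_r/\partial_\lambda\phi_r>0$ at
each of them.
\end{lemma}

\begin{proof}
Fix $\lambda<0$ and put
\[
h(z)=\sum_{k=0}^r\ell_k(\lambda)z^k,\qquad
\Lambda(z)=r\ell_r(\lambda)z-(r+1)\ell_{r+1}(\lambda),
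\]
so that $\phi_r(\lambda)=\alpha^rh(1/\alpha)$. By~\eqref{eq:laguerre},
\begin{equation}\label{eq:ode}
(z-1)^2h'(z)-\lambda h(z)=z^r\Lambda(z).
\end{equation}
The integrating factor $e^{\lambda/(z-1)}$ tends to $0$ as $z\downarrow1$.
Therefore, for $z>1$,
\begin{equation}\label{eq:integral}
e^{\lambda/(z-1)}h(z)
=\int_1^z\frac{e^{\lambda/(s-1)}s^r}{(s-1)^2}\,\Lambda(s)\,ds.
\end{equation}

Let $0=\theta_0>\theta_1>\cdots>\theta_{r-1}$ be the zeros of $\ell_r$, and
put $\theta_r=-\infty$. For $1\le j<r$, exactly $j+1$ zeros of
$\ell_{r+1}$ exceed $\theta_j$. At $\lambda=\theta_j$, the function
$\Lambda$ is thus a constant of sign $(-1)^j$, and~\eqref{eq:integral}
shows that $\phi_r(\theta_j)$ has this sign. The same rule holds for $j=0$,
since $\phi_r(0)=\alpha^r$, and for $j=r$, since $\phi_r$ has degree $r$
and positive leading coefficient. Hence $\phi_r$ has one simple zero
$\lambda_j$ in each interval $(\theta_j,\theta_{j-1})$, $1\le j\le r$. At
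$\lambda_j$, the sign of $\partial_\lambda\phi_r$ is $(-1)^{j-1}$ and the
sign of $\ell_r$ is $(-1)^j$.

Now take $\lambda=\lambda_j$. The integral~\eqref{eq:integral} vanishes at
$z=1/\alpha$, so the nonconstant linear function $\Lambda$ has its zero in
$(1,1/\alpha)$. Thus $\Lambda(1/\alpha)$ has the sign $(-1)^j$ of its
slope. By~\eqref{eq:ode}, so does $h'(1/\alpha)$. Finally,
$\partial_\alpha\phi_r=-\alpha^{r-2}h'(1/\alpha)$ at a zero of $\phi_r$,
and this has sign $(-1)^{j-1}$.
\end{proof}

\subsection{Stability inside the square}

Fix $r\ge1$. Let $V$ be the space of complex polynomials in
$\lambda,\varepsilon$ of degree at most $r-1$ in $\lambda$ and at most $1$
in $\varepsilon$. Every formal power series in
$\partial_\lambda,\partial_\varepsilon$ acts on $V$, and it is invertible
if its constant term is nonzero.

By a theorem of Borcea and Br\"and\'en~\cite[Theorem~1.1]{BB09}, a linear
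operator on $V$ preserves stability if its value on
$(\lambda+\lambda')^{r-1}(\varepsilon+\varepsilon')$ is stable in all four
variables. A power series in $\partial_\lambda,\partial_\varepsilon$
commutes with translations. Such an operator therefore preserves stability
as soon as its value on $\lambda^{r-1}\varepsilon$ is stable.

\begin{lemma}\label{lem:preserver}
Let $0<\alpha<1$ and $\Im x<0$. Then
\[
\mathcal L_{x,\alpha}=(x+\partial_\lambda)^r
R_\alpha\left(\frac{\partial_\lambda+\partial_\varepsilon}{x}\right)
\]
is invertible and preserves stability on $V$.
\end{lemma}

\begin{proof}
The constant term is $x^r\ne0$. Define polynomials of degree at most $r-1$
by
\[
J_0(\lambda)=[w^{r-1}]e^{\lambda w}(1+w)^rR_\alpha(w),\qquad
J_1(\lambda)=[w^{r-1}]e^{\lambda w}(1+w)^rR_\alpha'(w).
\]
The series $W=u/(1-u)$ satisfies $W=u(1+W)$ and
$R_\alpha(W)=1/(1-\alpha u)$. Apply~\eqref{eq:lagrange} first to
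$e^{\lambda w}R_\alpha(w)$ and then to an antiderivative of
$e^{\lambda w}R_\alpha'(w)$. This gives
\[
r\phi_r=\lambda J_0+J_1,\qquad
J_1=[u^{r-1}]\frac{\alpha\,e^{\lambda u/(1-u)}}{(1-\alpha u)^2}
=\alpha\,\partial_\alpha\phi_r.
\]
Let $-\kappa_1,\ldots,-\kappa_r$ be the zeros of $\phi_r$. At $-\kappa_j$
we have $J_1=\kappa_jJ_0$, so Lemma~\ref{lem:laguerre} shows that
$d_j=J_0(-\kappa_j)/\phi_r'(-\kappa_j)$ is positive. By partial fractions,
\[
\varepsilon J_0(\lambda)+J_1(\lambda)
=\phi_r(\lambda)\sum_{j=1}^rd_j\frac{\varepsilon+\kappa_j}{\lambda+\kappa_j}.
\]
For any power series $H$, we have
$H(\partial_\lambda)\lambda^{r-1}=(r-1)!\,[w^{r-1}]e^{\lambda w}H(w)$.
Putting $s_j=\kappa_j/x\in\HH$, we obtain
\begin{equation}\label{eq:symbol}
\frac{\mathcal L_{x,\alpha}(\lambda^{r-1}\varepsilon)}{(r-1)!}
=x\varepsilon J_0(x\lambda)+J_1(x\lambda)
=\phi_r(x\lambda)\sum_{j=1}^rd_j\frac{\varepsilon+s_j}{\lambda+s_j}.
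\end{equation}

Let $\lambda,\varepsilon\in\HH$ and $d=\sum_jd_j$. Since $\lambda\ne-s_j$
for all $j$, the factor $\phi_r(x\lambda)$ is nonzero. The map
$s\mapsto1/(\lambda+s)$ sends $\HH$ onto an open disk, which is convex.
Hence $\sum_jd_j/(\lambda+s_j)=d/(\lambda+s)$ for some $s\in\HH$. The sum
in~\eqref{eq:symbol} then equals
\[
d+(\varepsilon-\lambda)\frac d{\lambda+s}
=d\,\frac{\varepsilon+s}{\lambda+s}\ne0.
\]
Thus $\mathcal L_{x,\alpha}(\lambda^{r-1}\varepsilon)$ is stable.
\end{proof}

\begin{proposition}\label{prop:inside}
If $0\le\alpha,\beta\le1$, then $G_M$ is stable for every nonempty $M$.
\end{proposition}

\begin{proof}
By passing to limits, we may assume $0<\alpha,\beta<1$, so that no $G_M$
is zero. It suffices to show that the right side of~\eqref{eq:weighted} is
stable when $G_M$ is stable; this includes the initial case $g=1$. The
coefficients are real, so we may test stability in the open lower
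half-plane.

Fix all the variables $x_i,y_i$, including $x$ and $y$, in that
half-plane. Then $g(w)\ne0$ for $\Im w\le0$, so $g(w)=c\prod_j(w-w_j)$
with $c\ne0$ and $w_j\in\HH$. The invertible operator
$\partial_\lambda+\partial_\varepsilon-w_j$ multiplies
$\lambda^{r-1}\varepsilon$ by $(r-1)/\lambda+1/\varepsilon-w_j$, whose
imaginary part is negative on $\HH^2$. It therefore preserves stability
on $V$. Together with Lemma~\ref{lem:preserver}, this shows that
\[
K=\mathcal L_{x,\alpha}\,\mathcal L_{y,\beta}\,
g(\partial_\lambda+\partial_\varepsilon)\,(\lambda^{r-1}\varepsilon)
\]
does not vanish for $\lambda,\varepsilon\in\HH$. By~\eqref{eq:lagrange}
and~\eqref{eq:weighted},
\[
K\big|_{\lambda=\varepsilon=0}
=(r-1)!\,[w^{r-1}](x+w)^r(y+w)^r
\frac d{dw}\bigl(g(w)R_\alpha(w/x)R_\beta(w/y)\bigr)
=r!\,G_{M^{(r)}}.
\]
Now regard $K$ as a holomorphic function of the $x_i,y_i$, and let
$\lambda,\varepsilon\to0$ within $\HH$. By Hurwitz's theorem, the nonzero
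limit has no zero in the product of lower half-planes.
\end{proof}

\subsection{Nonreal zeros outside the square}

\begin{proposition}\label{prop:outside}
Let $\alpha>1$ and $\beta\ge0$. If $\alpha\beta\ne\alpha+\beta$, then
$P_M(t;\alpha,\beta)$ has a nonreal zero for $M=\{1^{n+1}\}$ and all large
$n$. If $\alpha\beta=\alpha+\beta$, then it has a nonreal zero for some
$M=\{1^{n+1},2^r\}$.
\end{proposition}

\begin{proof}
Put $\sigma=\alpha-1>0$ and $\tau=\beta-1$. The two cases are
$\sigma\tau\ne1$ and $\sigma\tau=1$.

\emph{The case $\sigma\tau\ne1$.}
Write $P_n(t)=P_{\{1^{n+1}\}}(t;\alpha,\beta)$. For $t\ne0$,
formula~\eqref{eq:weighted} and the second form of~\eqref{eq:lagrange} give
\[
P_n(t)=\operatorname*{Res}_{w=0}
\left(\frac{(t+w)(1+w)}w\right)^n
\frac{t-w^2}{w(t-\sigma w)(1-\tau w)}.
\]
Choose $\delta>0$ with $(1+\delta)^2<\alpha$ and $|\tau|\delta<1$. For
sufficiently small $|t|$, the only poles in $|w|\le\delta$ are $0$ and
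$t/\sigma$, and the integral over $|w|=\delta$ is $O((1+\delta)^{2n})$.
Subtracting the residue at $t/\sigma$, we find
\[
P_n(t)=\alpha^n(1+t/\sigma)^n\frac{1-t/\sigma^2}{1-\tau t/\sigma}
+O\bigl((1+\delta)^{2n}\bigr)
\]
uniformly near $t=0$. Hence $P_n(t)/(\alpha^n(1+t/\sigma)^n)$ converges to
$(1-t/\sigma^2)/(1-\tau t/\sigma)$ uniformly on a small disk about $0$.
Write $P_n(t)=\alpha^n\prod_i(1+c_{n,i}t)$. Comparing Taylor coefficients
of logarithms gives, for each $k\ge1$,
\[
\sum_ic_{n,i}^k-n\sigma^{-k}\longrightarrow
(-1/\sigma^2)^k-(-\tau/\sigma)^k.
\]
The polynomial $\psi(c)=c(c-1/\sigma)^2(c+\tau/\sigma)^2$ vanishes at $0$,
$1/\sigma$, and $-\tau/\sigma$. Consequently,
\[
\sum_i\psi(c_{n,i})\longrightarrow\psi(-1/\sigma^2)<0,
\]
where strictness uses $\sigma\tau\ne1$. If $P_n$ is real-rooted, then all
$c_{n,i}\ge0$ because its coefficients are nonnegative, and the sum on the
left is nonnegative. This is impossible for large $n$.

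\emph{The case $\sigma\tau=1$.}
By~\eqref{eq:B}, the product of the two denominators in~\eqref{eq:special}
is
\[
1-u(\beta x+\alpha y)+(\alpha\beta-\alpha-\beta)uB=1-u(\beta x+\alpha y).
\]
Thus $G_{\{1^{n+1}\}}=(\beta x_1+\alpha y_1)^n$. For
$M=\{1^{n+1},2^r\}$, formula~\eqref{eq:weighted} with $x=t$ and $y=1$
becomes
\[
\alpha^{-n}P_M(t;\alpha,\beta)
=[u^r]\frac{(1+\beta t/\alpha+\beta B)^n}{1-u(\alpha+\beta t)},
\qquad B=\frac{tu}{1-u}+O(t^2).
\]
Put $t=\lambda/(\beta n)$ and let $n\to\infty$ with $r$ fixed. The right
side tends to $e^{\lambda/\alpha}\phi_r(\lambda)$ locally uniformly in
$\lambda$. By Hurwitz's theorem, it suffices to find $r$ for which
$\phi_r$ has a nonreal zero.

Write $\alpha^{-r}\phi_r(\lambda)=1+b_1\lambda+b_2\lambda^2+\cdots$. Then
\[
b_1=\sum_{k=1}^r\alpha^{-k}=\frac1\sigma+O(\alpha^{-r}),\qquad
2b_2=\sum_{k=1}^r(k-1)\alpha^{-k}=\frac1{\sigma^2}+O(r\alpha^{-r}).
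\]
For a real-rooted polynomial of degree $r$, Newton's inequality says that
$(r-1)b_1^2-2rb_2\ge0$. Here this quantity tends to $-1/\sigma^2$, so
$\phi_r$ has a nonreal zero for all large $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Proposition~\ref{prop:inside} shows that (i) implies (ii). Setting $x_i=t$
and $y_i=1$ gives (iii), which contains (iv). If (iv) holds, then
$\alpha\le1$ by Proposition~\ref{prop:outside}. Exchanging the two slots of
every nonroot node is an involution on $\T_M$, and it gives
\[
P_M(t;\alpha,\beta)=t^{N-1}P_M(1/t;\beta,\alpha).
\]
Hence (iv) also holds for $(\beta,\alpha)$, and $\beta\le1$.
\end{proof}

\section{Interlacing under addition of an element}\label{sec:interlace}

In this section, we prove Theorem~\ref{thm:interlace}. We recall the
first-order factorization of Zhang and Zhao~\cite[Section~2.3]{ZZ26}, with
a rescaled variable, and observe that adding an element inserts a single
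factor. The operators that follow this factor preserve strict interlacing.

Put $Q(\xi)=\xi^2-1$. For an integer $k\ge1$, define
$\mathcal A_kg=Qg'+kQ'g$, so that
\begin{equation}\label{eq:A}
(Q^kg)'=Q^{k-1}\mathcal A_kg.
\end{equation}
Under the substitution $x_i=\xi-1$, $y_i=\xi+1$, the operator $D_a$
in~\eqref{eq:insertion} becomes $d/d\xi$. For nonempty $M$, the polynomial
$F_M$ becomes $Qg_M$, where
\[
g_M(\xi)=(\xi+1)^{N-1}P_M\left(\frac{\xi-1}{\xi+1}\right).
\]
Equations~\eqref{eq:insertion} and~\eqref{eq:A} give
\[
r!\,g_{\{1^r\}}=\mathcal A_2\cdots\mathcal A_r1,\qquad
r!\,g_{M^{(r)}}=\mathcal A_2\cdots\mathcal A_r\mathcal A_1g_M.
\]
Up to a positive constant, $g_M$ is therefore obtained from $1$ by applying
$\mathcal A_k$ as $k$ runs from left to right through the word
\begin{equation}\label{eq:word}
(p_1,p_1-1,\ldots,2),\ 1,\ (p_2,p_2-1,\ldots,2),\ 1,\ \ldots,\ 1,\
(p_m,p_m-1,\ldots,2).
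\end{equation}
A group is empty when $p_i=1$, and the word has $N-1$ letters.

The second part of the next lemma is a case of the pencil lemma
in~\cite[Section~4.4]{ZZ26}.

\begin{lemma}\label{lem:A}
Let $g\ne0$ be a real polynomial whose zeros, if any, are real and simple.
\begin{enumerate}
\item[(i)] If the zeros of $g$ lie in $(-1,1)$, then so do those of
$\mathcal A_kg$, and the two sets strictly interlace.
\item[(ii)] In all cases, $\mathcal A_kg$ has degree $\deg g+1$ and only
simple real zeros.
\end{enumerate}
\end{lemma}

\begin{proof}
The degree follows from~\eqref{eq:A}. The polynomial $Q^kg$ is
real-rooted. By Rolle's theorem and a degree count, its derivative has one
simple zero between consecutive distinct zeros, and its only other zeros
are the multiple zeros of $Q^kg$. These can occur only at $\pm1$, where
$\mathcal A_kg$ has the same multiplicity as $g$. Both assertions follow.
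\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interlace}]
We use the strict form of Obreschkoff's
theorem~\cite[Theorem~8]{Branden04}: real polynomials $g,h$ with
$\deg h=\deg g+1$ have real, strictly interlacing zeros if and only if
every nontrivial real linear combination of them has only simple real
zeros. By linearity and Lemma~\ref{lem:A}(ii), each $\mathcal A_k$ maps
such a pair to another such pair.

Adding a copy of the label $i$ inserts the letter $p_i+1$ at the start of
the $i$th group in~\eqref{eq:word}. Adding a new label inserts an empty
group and one letter $1$. In either case, up to positive constants,
\[
g_M=\mathcal Cg,\qquad g_{M'}=\mathcal C\mathcal A_kg,
\]
where $g$ is produced by a prefix of the word and $\mathcal C$ is the
product of the remaining operators. By Lemma~\ref{lem:A}(i), the zeros of
$g$, $g_M$, and $g_{M'}$ are simple and lie in $(-1,1)$, and $g$ strictly
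interlaces $\mathcal A_kg$. Hence $g_M$ strictly interlaces $g_{M'}$. The
increasing bijection $\xi\mapsto(\xi-1)/(\xi+1)$ from $(-1,1)$ to
$(-\infty,0)$ carries their zeros to those of $P_M$ and $P_{M'}$.
\end{proof}

\section{Multiset Schett polynomials}\label{sec:schett}

In this section, we prove Theorem~\ref{thm:schett}. We first write the
insertion of a largest label as a substitution in three variables. We then
treat plane trees by a Chebyshev factorization and the marginals by a
half-plane argument.

\subsection{Insertion with parities}

Put
$S_M(x,y,z)=\sum_{T\in\T_M}x^{\mathsf{ee}(T)}y^{\mathsf{oe}(T)}z^{\mathsf{odd}(T)}$,
so that $S_\varnothing=x$. The next proposition extends the grammar
$x\to yz$, $y\to xz$, $z\to xy$ for increasing trees; compare the
generating functions in~\cite[Section~3]{LinMa25}.

\begin{proposition}\label{prop:schett}
Let $X,Y,Z$ be the power series in $u$ determined by
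\begin{equation}\label{eq:XYZ}
X=x+uYZ,\qquad Y=y+uXZ,\qquad Z=z+uXY.
\end{equation}
Then $S_{M^{(r)}}=[u^r]S_M(X,Y,Z)$.
\end{proposition}

\begin{proof}
The new nodes form an ordered forest appended to the list of children of
each old node. Let $X$ and $Y$ enumerate a node together with its appended
forest when the node initially has even degree and lies at an even or odd
level, respectively. Define $Z_0$ and $Z_1$ likewise for odd initial
degree. If the forest is nonempty, its first root lies at a level of the
opposite parity and has initial degree $0$. The rest of the forest is then
appended to a node whose degree has changed parity. Hence
\[
X=x+uYZ_0,\quad Y=y+uXZ_1,\quad Z_0=z+uYX,\quad Z_1=z+uXY.
\]
Thus $Z_0=Z_1$, and multiplying over the old nodes proves the formula.
\end{proof}

Appending one leaf changes the parity of each of the three exponents.
Therefore
\begin{equation}\label{eq:parity}
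S_M(x,y,z)=
\begin{cases}
x\,\widehat S_M(x^2,y^2,z^2),&N\text{ even},\\
yz\,\widehat S_M(x^2,y^2,z^2),&N\text{ odd}.
\end{cases}
\end{equation}

\subsection{Stability when only the smallest label is repeated}

\begin{proof}[Proof of Theorem~\ref{thm:schett}\textup{(i)}]
We begin with $M=\{1^r\}$. Put $w=uXYZ$. By~\eqref{eq:XYZ},
\[
X^2=xX+w,\qquad Y^2=yY+w,\qquad Z^2=zZ+w.
\]
These equations define $X,Y,Z$ as power series in $w$ with constant terms
$x,y,z$. The other roots $\widetilde X=x-X$, $\widetilde Y=y-Y$, and
$\widetilde Z=z-Z$ are divisible by $w$, and $dX/dw=1/(X-\widetilde X)$.
Hence~\eqref{eq:lagrange} gives
\[
S_{\{1^r\}}=\frac1r[w^{r-1}]\frac{X^rY^rZ^r}{X-\widetilde X}
=\frac1r[w^{r-1}]\frac{X^r-\widetilde X^r}{X-\widetilde X}
(Y^r+\widetilde Y^r)(Z^r+\widetilde Z^r).
\]
Since $X+\widetilde X=x$ and $X\widetilde X=-w$, we have
\[
(X-e^{i\theta}\widetilde X)(X-e^{-i\theta}\widetilde X)
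=x^2+4w\cos^2(\theta/2),
\]
and similarly for $Y$ and $Z$. Factoring over roots of unity and
using~\eqref{eq:parity}, we obtain
\[
\widehat S_{\{1^r\}}(x,y,z)=\frac1r[w^{r-1}]
\prod_{1\le j<r/2}(x+c_{2j}w)
\prod_{1\le j\le r/2}(y+c_{2j-1}w)(z+c_{2j-1}w),
\]
where $c_k=4\cos^2(k\pi/2r)\ge0$. The product is stable in $x,y,z,w$, and
so is its coefficient.

Now add one copy of a new largest label. Proposition~\ref{prop:schett}
gives $S_{M^{(1)}}=(yz\partial_x+xz\partial_y+xy\partial_z)S_M$. With
$\partial=\partial_x+\partial_y+\partial_z$, equation~\eqref{eq:parity}
turns this into
\[
\widehat S_{M^{(1)}}=
\begin{cases}
x\,(1/x+2\partial)\widehat S_M,&N\text{ even},\\
yz\,(1/y+1/z+2\partial)\widehat S_M,&N\text{ odd}.
\end{cases}
\]
If $\widehat S_M$ is stable, then by~\eqref{eq:logder} both
$1/x+2\partial\widehat S_M/\widehat S_M$ and
$1/y+1/z+2\partial\widehat S_M/\widehat S_M$ have negative imaginary part
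on $\HH^3$. So $\widehat S_{M^{(1)}}$ is stable, and the first assertion
follows by induction on $m$. Extracting the coefficient of $x^i$ and
setting $z=1$ proves the second.
\end{proof}

\subsection{Marginals for arbitrary multiplicities}

We repeatedly use the following identity for complex numbers:
\begin{equation}\label{eq:real-part}
\Re\bigl((C+\omega A)\overline{(A+\omega C)}\bigr)
=(1+|\omega|^2)\Re(A\overline C)+(|A|^2+|C|^2)\Re\omega.
\end{equation}
For $n\ge1$, the series $\Theta(v)=\prod_{j=1}^n\frac{1+\omega_jv}{1-v^2}$
satisfies
\begin{equation}\label{eq:Theta}
(1-v^2)\frac{\Theta'(v)}{\Theta(v)}
=nv+\sum_{j=1}^n\frac{v+\omega_j}{1+\omega_jv}.
\end{equation}

\begin{lemma}\label{lem:Theta}
If $\Re\omega_j>0$ for all $j$, then $\Theta_k=[v^k]\Theta(v)$ is nonzero
for every $k\ge0$.
\end{lemma}

\begin{proof}
Consider polynomials $h$ of degree at most $1$ in each $\omega_j$. Writing
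$h=A+\omega_jC$ with $A,C$ free of $\omega_j$, put
$\mathcal B_jh=C+\omega_jA$, and let $\mathcal B=\sum_j\mathcal B_j$. The
sum in~\eqref{eq:Theta} equals $\mathcal B\Theta/\Theta$. Comparing
coefficients gives
\[
(k+1)\Theta_{k+1}=\mathcal B\Theta_k+(n+k-1)\Theta_{k-1},
\qquad\Theta_0=1,\quad\Theta_{-1}=0.
\]
Thus $\Theta_k=i^k\mu_k(-i\mathcal B)1$, where $\mu_0=1$, $\mu_{-1}=0$, and
\[
(k+1)\mu_{k+1}(s)=s\mu_k(s)-(n+k-1)\mu_{k-1}(s).
\]
This recurrence defines orthogonal polynomials, of Meixner--Pollaczek
type, so their zeros are real. Up to a nonzero constant, $\Theta_k$ is
therefore obtained from $1$ by applying $k$ operators $\mathcal B-i\eta$
with $\eta$ real.

Suppose that $h$ does not vanish when all $\Re\omega_j>0$. At such a point,
the coefficients $A,C$ above are not both zero and satisfy
$\Re(A\overline C)\ge0$. By~\eqref{eq:real-part},
$\Re(\mathcal B_jh/h)>0$ for every $j$. Hence $(\mathcal B-i\eta)h$ does
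not vanish there either, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schett}\textup{(ii)}]
Set two of the three variables equal to $y$ and call the remaining one $x$.
By symmetry, the system~\eqref{eq:XYZ} becomes
\[
X=x+uY^2,\qquad Y=y+uXY,
\]
and $S_\varnothing$ becomes $x$ or $y$. Call a homogeneous polynomial
$f(x,y)$ \emph{good} if it is nonzero whenever $\Re(x\overline y)>0$. Both
$x$ and $y$ are good. We claim that if $f$ is good of degree $n\ge1$, then
$[u^r]f(X,Y)$ is good for every $r\ge1$.

Fix $x,y$ with $\Re(x\overline y)>0$, and put $v=uY$. Solving the system
gives
\[
X=\frac{x+vy}{1-v^2},\qquad Y=\frac{y+vx}{1-v^2},\qquad
f(X,Y)=\frac{q(v)}{(1-v^2)^n},
\]
where $q(v)=f(x+vy,y+vx)$. The coefficient of $v^n$ in $q$ is
$f(y,x)\ne0$, and~\eqref{eq:real-part} shows that $q(v)\ne0$ for
$\Re v\ge0$. Thus $q(v)=q(0)\prod_{j=1}^n(1+\omega_jv)$ with
$\Re\omega_j>0$.

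We have $\frac d{dv}f(X,Y)=q_1(v)/(1-v^2)^{n+1}$, where
$q_1=(1-v^2)q'+2nvq$ has degree exactly $n+1$. The ratio $q_1/q$ is the
right side of~\eqref{eq:Theta}. By~\eqref{eq:real-part} with $A=1$ and
$C=v$, it has positive real part for $\Re v\ge0$. So all zeros of $q_1$
have negative real part. Lagrange inversion for $v=uY(v)$ gives
\[
[u^r]f(X,Y)=\frac1r[v^{r-1}]\frac{(y+vx)^rq_1(v)}{(1-v^2)^{n+r+1}}.
\]
The numerator has degree $n+r+1$, and all its zeros have negative real
part. Lemma~\ref{lem:Theta} shows that the coefficient is nonzero, which
proves the claim.

By Proposition~\ref{prop:schett} and induction, none of $S_M(x,1,1)$,
$S_M(1,x,1)$, and $S_M(1,1,x)$ vanishes for $\Re x>0$. Each is even or odd
by~\eqref{eq:parity}, so its zeros lie on the imaginary axis. The
corresponding reduced polynomial in $t=x^2$ has only real zeros.
\end{proof}

\section{Further remarks}\label{sec:remarks}

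In this section, we note one extension of the weighted theorem and explain
what remains open for the Schett polynomials.

The proof of Proposition~\ref{prop:inside} handles one label at a time.
Stability therefore persists if the factors $\alpha$ and $\beta$ attached
to nodes labeled $i$ are replaced by arbitrary $\alpha_i,\beta_i\in[0,1]$.

Theorem~\ref{thm:schett} suggests asking whether $\widehat S_M$ is stable
for every $M$, which would imply the full conjecture of Lin and Ma.
Stability alone cannot serve as the induction hypothesis, because inserting
two equal labels does not preserve it. Take $f=x^h(y^2+z^2)^d$ with $h$
odd. Its reduced form $x^{(h-1)/2}(y+z)^d$ is stable and symmetric in $y$
and $z$. Choose real values of $y^2$ and $z^2$ with sum $1$ and product
$-1/d$. Then~\eqref{eq:XYZ} gives
\[
X=x+uyz+u^2x+O(u^3),\qquad
Y^2+Z^2=1+4uxyz+u^2(3x^2-4/d)+O(u^3),
\]
and hence
\[
[u^2]f(X,Y,Z)
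=-\frac{x^{h-2}}d\left(\binom h2+(3h+4)d\,x^2+d(5d-8)x^4\right).
\]
For $h=101$ and $d=25$, the last factor is $5050+7675x^2+2925x^4$, a
quadratic in $x^2$ with negative discriminant. The reduced form of
$[u^2]f(X,Y,Z)$ is therefore not stable. This $f$ is not one of the
polynomials $S_M$, so the conjecture is unaffected, but an inductive proof
will need some further property of them.

\end{document}
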